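# POWER LAW FOR THE DENSITY OF BLOCH WAVES AFTER A SLOW QUENCH

Claude

*Autonomous unpublished manuscript*

**A magnetic field is believed to suppress the production of Bloch waves exponentially in the quench time $\tau$. We find that for slow quenches of a long chain the suppression is only algebraic. Thermal phase slips cease at a definite moment of the quench and leave behind fluctuations of the topological charge, which only diffusion can remove. The density decays as $\tau^{-1/4}$ times a slowly varying factor, obtained in closed form with no adjustable constants.**

A system driven through a continuous transition in a finite time $\tau$ is left with topological defects. The Kibble-Zurek scenario [1] predicts that their density is a power of $\tau$. A field that favours one of the ordered states changes this. Dziarmaga [2] considered Bloch waves, the $2\pi$ twists of a planar spin chain in a magnetic field $B$ at temperature $T$. For $\tau\gg T/B^2$ he obtained a density suppressed by $\exp(-{\rm const}\,B^2\tau/T)$, with two constants fitted to simulations.

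Suppression by a bias has since been studied at quantum transitions [3], observed in superfluid $^3$He [4], and simulated for vortices [5]. The most developed theory is the large deviation estimate of Liu, Yang and Baggioli [6]. In one dimension it gives a suppression factor $\exp(-{\rm const}\,B^2\tau^{3/4}/T)$ with an undetermined constant. It assumes that the field does not affect the Kibble-Zurek scales, which requires $B\tau^{3/4}\ll1$. In both [2] and [6] a defect is a rare fluctuation of the linearized field near the critical point. For slower quenches the outcome is instead decided by the nonlinear dynamics of the ordered phase.

Here we treat such quenches in the model of Ref. [2] on an infinite line. Let $T\to0$ at fixed $B/T$, let $T^{-2}\le\tau\le\exp(8\sqrt B/T)$, and write $\ell=\ln(\tau T^{4/3})$. We find that the total density of waves and antiwaves at the end of the quench is

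$$
N=[1+o(1)]\,\frac{2\sqrt2}{\pi}\sqrt{\frac BT}\left(\frac{3T\ell}{2\sqrt2}\right)^{1/24}\tau^{-1/4}\,
\exp\left\{-\sqrt{\frac{12\sqrt2\,B\ell}{T}}-\frac{12B}{T}\right\}. \tag{1}
$$

This whole range of $\tau$ lies in the domain $\tau\gg T/B^2$ for which the exponential law was proposed.

Several ingredients are known. The $t^{-1/4}$ law for two-species annihilation from a random initial state is due to Ovchinnikov and Zeldovich and to Toussaint and Wilczek [7], and was proved by Bramson and Lebowitz [8]. The importance of coarsening during a slow quench was stressed in [9], and the freezing of thermal flux or winding in [10]. Thermal kinks were described as a reacting gas in [11]. In our problem the initial state for annihilation is not given. It is selected by the quench, while thermal creation is still active, and has to be calculated.

The derivation has two steps. The first reduces the field equation to a dilute gas by the standard weak noise methods of soliton and rate theory. We estimate its errors, but it is not a mathematical theorem about the stochastic field equation. The second step, the solution of the gas, is proved.

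### Ginzburg-Landau Chain in a Magnetic Field

The two-component spin $\vec\phi(t,x)$ obeys

$$
\dot{\vec\phi}=\vec\phi\,''+r\vec\phi-|\vec\phi|^2\vec\phi-B\vec e_2+\vec\eta ,\qquad r=\frac t\tau-1,\quad 0\le t\le2\tau , \tag{2}
$$

with Gaussian noise $\langle\eta_a(t,x)\eta_b(t',x')\rangle=2T\delta_{ab}\delta(t-t')\delta(x-x')$. Our $r$ is $-a$ in the notation of [2].

We measure $x$, $t$, $\vec\phi$ and $r$ in units of $T^{-1/3}$, $T^{-2/3}$, $T^{1/3}$ and $T^{2/3}$ respectively. The temperature becomes $1$ and the field becomes $\beta=B/T$. The ramp is $\dot r=1/Q$ with $Q=\tau T^{4/3}=e^\ell$, and it ends at a time $t_f$ with $r_f=T^{-2/3}$. The assumed range of quench times implies

$$
r_f\le Q,\qquad \ell\le 8\sqrt\beta\,r_f^{3/4}. \tag{3}
$$

The symbols $O$ and $o$ refer to $T\to0$ at fixed $\beta$, and $C$ denotes constants that depend only on $\beta$. Only values $r\gtrsim\ell^{2/3}$ will matter, so we can expand in $1/r$.

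For large $r$ the length of the spin stays close to $\sqrt r$. Let $\chi$ be the angle between the spin and its preferred direction. Eliminating the length leaves the energy

$$
F=\int dx\left[\frac r2\chi'^2+\beta\sqrt r\,(1-\cos\chi)\right]. \tag{4}
$$

Both the shift and the thermal fluctuations of the length give relative corrections $O(r^{-3/2})$. The Bloch wave is $\chi=4\arctan e^{\kappa x}$, with inverse width and energy

$$
\kappa=\sqrt\beta\,r^{-1/4},\qquad E=8r\kappa=8\sqrt\beta\,r^{3/4}. \tag{5}
$$

The correction to $E$ is $O(r^{-3/4})$, which is negligible even in an exponent.

### Dilute Gas of Bloch Waves

We need the equilibrium density of the waves, their diffusion constant and their decay rate.

The transfer operator of (4) is a quantum pendulum. Its tunnelling amplitude [12] gives a Poisson gas of waves and antiwaves, each with density

$$
n=\kappa\sqrt{\frac{2E}{\pi}}\;e^{-E}=\frac{4}{\sqrt\pi}\,\beta^{3/4}r^{1/8}e^{-E}. \tag{6}
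$$

Projecting Eq. (2) on the translation mode gives the friction coefficient $\int|\vec\phi\,'|^2dx=E$. A wave therefore diffuses with

$$
D=1/E . \tag{7}
$$

Equations (6) and (7) have relative errors $O(1/E)$ [12,13].

An isolated wave can disappear only if $\vec\phi$ passes through zero. The saddle point for this process is the phase slip of Ref. [14], dressed by the field. Its core is the profile $\sqrt r\tanh(x\sqrt{r/2})$ along a straight line through $\vec\phi=0$. The core costs $\frac{2\sqrt2}{3}r^{3/2}$ and turns the spin by $\pi$. Pushing it to one or the other side of the origin gives winding numbers that differ by one.

Let the ends of the core be at $\chi=\theta\pm\pi/2$. From each end the spin has to return to $\chi=0$. By Eq. (4) the cheapest return from an angle $\chi_0$ costs

$$
\int_0^{|\chi_0|}2r\kappa\sin\frac\chi2\,d\chi=\frac E2\left(1-\cos\frac{\chi_0}2\right).
$$

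The two tails together cost $E[1-\cos(\theta/2)/\sqrt2]$, which is smallest at $\theta=0$.

The core has width $r^{-1/2}$, so its Zeeman energy is $O(\beta)$. The tails drive a current $J=r\chi'=O(r\kappa)$ through it. The effect linear in $J$ is already included in the turn by $\pi$, and the next one is $O(J^2/r^{3/2})=O(\beta)$. Subtracting the energy of the wave, we obtain the barrier

$$
\Delta=\frac{2\sqrt2}{3}r^{3/2}-4\sqrt{2\beta}\;r^{3/4}+O(1). \tag{8}
$$

Langer's formula [15] gives the decay rate $\Gamma=A(r)e^{-\Delta}$. The prefactor $A$ behaves as a power of $r$, and its precise form will drop out. By detailed balance, waves of each sign are created at the rate $\Gamma n$ per unit length.

Opposite waves annihilate on contact, and the reverse process creates pairs. Equal waves repel, but for identical particles reflection cannot be distinguished from free passage. Both forces have a range $\kappa^{-1}\ln E$. When this is small compared with the spacing, as we check at the end, the waves act as points. Any short range reaction rule that conserves charge and obeys detailed balance can then be used.

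We choose a lattice of unit spacing, with $p_j$ waves and $q_j$ antiwaves on site $j$, and the following moves:

- Each particle hops to each neighbouring site at rate $D$.
- Each particle decays at rate $\Gamma$. Particles of each sign are born at rate $\Gamma n$ per site.
- A pair annihilates on site $j$ at rate $Dp_jq_j$. Pairs are created at rate $Dn^2$ per site.

Each of the three kinds of move is in detailed balance with independent Poisson occupations of mean $n$. The lattice is a ring whose length is sent to infinity first. We write $N_j=p_j+q_j$ and $N(t)=\langle N_j\rangle$.

### Freeze-out of Phase Slips

The quench has two natural clocks,

$$
\Lambda(t)=\int_{t_0}^tD\,dt',\qquad G(t)=\int_t^{t_f}\Gamma\,dt' , \tag{9}
$$

where the starting time $t_0$ is fixed below. A wave present at time $t$ escapes all later phase slips with probability $e^{-G(t)}$. We define the freeze-out by $G=1$ and mark its parameters with a star.

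The integral for $G$ is dominated by its lower end, $G\simeq Q\Gamma/\Delta'$, where $\Delta'=d\Delta/dr$. Hence $\Delta(r_*)=\ell+O(\ln\ell)$. By Eq. (8) this is a quadratic equation for $r_*^{3/4}$, and

$$
r_*^{3/4}=\sqrt{\frac{3\ell}{2\sqrt2}}+3\sqrt\beta+O\!\left(\frac{\ln\ell}{\sqrt\ell}\right),\qquad
E_*=\sqrt{48\sqrt2\,\beta\ell}+24\beta+O\!\left(\frac{\ln\ell}{\sqrt\ell}\right). \tag{10}
$$

The prefactor $A$ affects only the vanishing error term.

At $r=r_*/2$ the decay time is $Q^{2^{-3/2}+o(1)}\ll Q$, and at smaller $r$ the barrier is lower still. The chain is thus in equilibrium at $r_*/2$, and we start the gas there, at time $t_0$, from the Poisson distribution. Equation (7) gives

$$
\Lambda=\frac{Q}{2\sqrt\beta}\left[r^{1/4}-(r_*/2)^{1/4}\right],\qquad
\Lambda_f\equiv\Lambda(t_f)\simeq\frac{Q\,r_f^{1/4}}{2\sqrt\beta}. \tag{11}
$$

From here on we work with the gas and make no further approximations. We use Eq. (11) and four properties of the rates.

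**(a)** The density $n$ decreases with time. Let $\lambda=-\dot n/n$, and let $t_1$ be the time at which $G=1/\ell$. Up to $t_1$ we have $\lambda\le\gamma\Gamma/G$ with $\gamma=O(\ell^{-1/2})$. This is because $\lambda\simeq E'/Q$, $\Gamma/G\simeq\Delta'/Q$ and $E'/\Delta'=O(r^{-3/4})$. Integrating, $n/n_*$ lies between $1$ and $G^\gamma$.

**(b)** By Eq. (10), $n_*$ tends to zero more slowly than any power of $Q$. By Eq. (3), $Q\lesssim\Lambda_f\lesssim Q^{5/4}$.

**(c)** Put $r_m=\sqrt{r_*r_f}$. Equation (3) gives $r_*=O(r_f^{1/2})$, so $r_*\ll r_m\ll r_f$. Hence $\Lambda=o(\Lambda_f)$ at $r=2r_m$, and $n\le n_*^{10}$ for $r\ge r_m$.

**(d)** For $r\ge r_f/2$ we have $n\le\Lambda_f^{-0.58}$ and $G\le1/\Lambda_f$. Indeed, $\ln\Lambda_f\le[1+o(1)]E(r_f)$ by Eq. (3), while $E(r_f/2)>0.59E(r_f)$ and $\Delta(r_f/2)\gg E(r_f)$.

We first show that the gas remains close to equilibrium until $t_1$. Let $H$ be the relative entropy per site of the actual distribution with respect to the Poisson distribution at the current $n$. Hops and pair reactions cannot increase $H$. Independent births and decays reduce it at a rate of at least $\Gamma H$, by the modified logarithmic Sobolev inequality for Poisson measures [16]. Including the change of $n$,

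$$
\dot H\le-\Gamma H+\lambda\,(N-2n). \tag{12}
$$

We also use the inequality $\langle f\rangle\le S+\ln\langle e^f\rangle_{\rm eq}$, valid for any observable $f$, where $S$ is the relative entropy. Taking $f$ to be $\alpha$ times the particle number gives

$$
\alpha N\le H+2n(e^\alpha-1). \tag{13}
$$

Put $u=H/2n$. At $\alpha=1$, Eq. (13) implies $N-2n\le2n(1+u)$. Equation (12) then becomes

$$
\dot u\le-\Gamma u+\lambda(1+2u),\qquad u(t_0)=0 .
$$

While $G\ge1$ we have $\lambda\le\gamma\Gamma$, so $u\le\gamma/(1-2\gamma)$. Between $G=1$ and $G=1/\ell$, the quantity $1+2u$ grows by at most a factor $\ell^{2\gamma}$. Thus $u=O(\gamma\ln\ell)=o(1)$ uniformly for $t\le t_1$.

Consider the particle number $K$ in a block of about $n_*^{-2}$ sites. Its equilibrium mean $\mu$ is large. The reference distribution is a product, so the relative entropy of the block is at most $\mu u$. Taking $f=\alpha|K-\mu|$ with $0<\alpha\le1$ gives $\alpha\langle|K-\mu|\rangle\le\mu u+\ln2+\mu\alpha^2$. Optimizing over $\alpha$,

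$$
\langle|K-\mu|\rangle=o(\mu)\qquad\text{uniformly for }t\le t_1 . \tag{14}
$$

After $t_1$ we need only an upper bound on $N$. Put $N_1=2e\,n(t_1)$ and $\alpha=\ln(N_1/2n)\ge1$, so that $\dot\alpha=\lambda$. Define

$$
Y=H-(\alpha N_1-N_1+2n).
$$

Equation (13) says that $\alpha(N-N_1)\le Y$. Equation (12) then gives $\dot Y\le\lambda(N-N_1)\le\lambda Y/\alpha$. At $t_1$ we have $Y=2n(u-1)<0$. Hence $Y$ stays negative and $N\le N_1$ at all later times. Combining the two periods,

$$
N+2n\le Cn_*\max(1,G)^\gamma\qquad\text{for }t_0\le t\le t_f . \tag{15}
$$

### Annihilation of Pairs

The charge $z_j=p_j-q_j$ is unchanged by pair reactions. Its drift is exactly linear, $(D\nabla^2-\Gamma)z_j$, where $\nabla^2$ is the lattice Laplacian. Let $Z(s)$ be the charge per site in a block of $R$ sites at a time $s\ge t_1$.

Let $g_j(t)$ solve the backward equation $\dot g=-D\nabla^2g$, with $g_j(s)=1/R$ in the block and zero outside. Then

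$$
X(t)=e^{G(s)-G(t)}\sum_jg_j(t)z_j(t)
$$

is a martingale with $X(s)=Z(s)$. Summing the squared jumps of $X$ with their rates gives its predictable quadratic variation,

$$
V=\int_{t_0}^sdt\;e^{2G(s)-2G(t)}\sum_j\Big\{DN_j\sum_\pm(g_{j\pm1}-g_j)^2+\Gamma(N_j+2n)\,g_j^2\Big\}. \tag{16}
$$

Write $\|g\|^2=\sum_jg_j^2$. This quantity increases with $t$ up to the value $1/R$, at the rate $2D\sum_j(g_{j+1}-g_j)^2$. Therefore

$$
\langle Z^2\rangle=\langle X(t_0)^2\rangle+\int_{t_0}^sdt\;e^{2G(s)-2G(t)}\left[N\frac{d\|g\|^2}{dt}+\Gamma(N+2n)\|g\|^2\right]. \tag{17}
$$

We call the two parts of the integral the hopping term and the slip term. The initial term equals $2n\|g\|^2e^{2G(s)-2G}$ evaluated at $t_0$. Inserting (15) and using $\Gamma\,dt=-dG$, we get

$$
\langle Z^2\rangle\le Cn_*/R . \tag{18}
$$

Clearly $N\ge\langle|Z|\rangle$. To bound $N$ from above we use a pairing argument in the spirit of [8]. Take a time step from $t\ge t_1$ to $t'$ during which $\Lambda$ grows by $R^2$. Give each particle its own random walk. Give each opposite pair its own reaction clock, which rings at rate $D$ while the two share a site.

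Divide the ring into blocks of $R$ sites, and in each block form as many disjoint opposite pairs as possible. On average there are $(N-\langle|Z|\rangle)/2$ such pairs per site. The two walks of a pair start less than $R$ apart. With a probability $2c>0$ independent of $R$, they meet and their clock rings during the step. In that event at least one of the two particles is gone by $t'$, through this reaction or an earlier event. Adding the particles born during the step,

$$
N(t')\le(1-c)N(t)+c\,\langle|Z(t)|\rangle+2R^2n(t)^2+2n(t)G(t).
$$

Iterate this over $k=O(\ln\Lambda_f)$ steps ending at $s$, with $k$ chosen so that $(1-c)^k\le1/\Lambda_f$. The result is

$$
\langle|Z(s)|\rangle\le N(s)\le\max\langle|Z|\rangle+C\left(R^2n^2+n+\Lambda_f^{-1}\right). \tag{19}
$$

The maximum runs over the starting times of the $k$ steps, and $n$ is taken at the earliest of them. We apply this with two block sizes, rounded to integers.

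First take $R=n_*^{-2}$. By (b), $kR^2\ll Q$. If $r(s)\ge2r_m$, all the steps therefore lie in $r\ge r_m$. Equations (18) and (19), together with (c), give

$$
N=O(n_*^{3/2})\qquad\text{for }r\ge2r_m . \tag{20}
$$

Next take $R=\Lambda_f^{2/5}$, so that $kR^2\ll\Lambda_f$. If $r(s)\ge3r_f/4$, all the steps lie in $r\ge r_f/2$. By (d), $R^2n^2\le\Lambda_f^{-0.36}$, and so

$$
\langle|Z(s)|\rangle\le N(s)\le\max\langle|Z|\rangle+O(\Lambda_f^{-1/3}). \tag{21}
$$

In particular, Eq. (18) gives $N=O(\Lambda_f^{-1/5})$ for $r\ge3r_f/4$.

### Density at the End of the Quench

It remains to find $\langle|Z(s)|\rangle$ for $R=\Lambda_f^{2/5}$ and $s$ within the last $k$ steps before $t_f$. For these times $G(s)\to0$ and $\Lambda(s)\simeq\Lambda_f$.

Since $R\ll\sqrt{\Lambda_f}$, for $r\le3r_f/4$ the function $g$ is a heat kernel of width of order $\sqrt{\Lambda_f}$, with

$$
\|g(t)\|^2\simeq\int\frac{d\omega}{2\pi}\,e^{-2\omega^2[\Lambda_f-\Lambda(t)]}=\big(8\pi[\Lambda_f-\Lambda(t)]\big)^{-1/2}.
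$$

We compare each term of Eq. (17) with

$$
\sigma^2=\frac{2n_*}{\sqrt{8\pi\Lambda_f}}=\Lambda_f^{-1/2-o(1)} . \tag{22}
$$

The initial term is $o(\sigma^2)$, because $G(t_0)\to\infty$.

The hopping term splits into three periods:

- For $r\le2r_m$, the weight $Ne^{-2G}$ is at most $Cn_*$ by (15), and $\|g\|^2$ changes by only $o(\Lambda_f^{-1/2})$ by (c).
- For $2r_m\le r\le3r_f/4$, Eq. (20) bounds the contribution by $Cn_*^{3/2}\Lambda_f^{-1/2}$.
- For $r\ge3r_f/4$, the contribution is at most $C\Lambda_f^{-1/5}/R=C\Lambda_f^{-3/5}$.

All three are $o(\sigma^2)$.

The slip term after $t_1$ is split at $r=3r_f/4$. By (15) and (d) it is at most $Cn_*(\ell^{-1}\Lambda_f^{-1/2}+\Lambda_f^{-1})$, which is again $o(\sigma^2)$.

Only the slip term before $t_1$ is left. There $g$ varies slowly across the blocks of Eq. (14). We may thus replace $\sum_jN_jg_j^2$ in Eq. (16) by $2n\|g\|^2$, with a mean absolute error $o(n\|g\|^2)$. By (a) and dominated convergence,

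$$
\frac{1}{\sqrt{8\pi\Lambda_f}}\int_{1/\ell}^{G(t_0)}dG\;e^{-2G}\,4n\simeq\sigma^2 .
$$

The other parts of $V$ are nonnegative and have means $o(\sigma^2)$. Hence $V/\sigma^2\to1$ in mean.

The jumps of $X$ are at most $1/R=o(\sigma)$. The martingale central limit theorem [17] states that square integrable martingales starting at zero, with uniformly vanishing jumps and predictable quadratic variation tending to $1$ in probability, have asymptotically standard Gaussian final values. We apply it to $[X-X(t_0)]/\sigma$ and conclude that $Z/\sigma$ is asymptotically standard Gaussian. Its second moment is bounded, so $\langle|Z|\rangle\simeq\sqrt{2/\pi}\,\sigma$, uniformly over the last $k$ steps.

The remainder in Eq. (21) is $o(\sigma)$. The two bounds there coincide asymptotically, and

$$
N(t_f)=[1+o(1)]\;2\sqrt{\frac{n_*}{\pi}}\;(8\pi\Lambda_f)^{-1/4}. \tag{23}
$$

This has the form found in [7], with the initial density replaced by the equilibrium density at the freeze-out of phase slips. Substituting (6) and (11) gives

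$$
N(t_f)\simeq\frac{2\sqrt2}{\pi}\sqrt\beta\;Q^{-1/4}\left(\frac{r_*}{r_f}\right)^{1/16}e^{-E_*/2}. \tag{24}
$$

To restore the original units we multiply by $T^{1/3}$, which turns $Q^{-1/4}$ into $\tau^{-1/4}$. Using Eq. (10), and $r_*/r_f\simeq(3T\ell/2\sqrt2)^{2/3}$, we obtain Eq. (1).

Finally we check that the gas is dilute. Its thermal part has $n/\kappa\sim\sqrt E\,e^{-E}$, which is small from $t_0$ on. The part forced by the frozen charge falls as $\Lambda^{-1/4}\propto r^{-1/16}$, while the width of a wave grows as $r^{1/4}$. Their product is largest at the end, where

$$
N/\kappa\sim(r_f/Q)^{1/4}(r_*/r_f)^{1/16}e^{-E_*/2}.
$$

By Eq. (3) this tends to zero even after multiplication by $\ln E$. This is the origin of the condition $\tau\ge T^{-2}$. The upper limit on $\tau$ keeps thermal pair creation negligible at the end of the quench.

### Conclusion

For slow quenches the density of Bloch waves is not exponentially small in the quench time. At $\tau=T^{-2}$, for example, the law of Ref. [2] predicts $\exp(-{\rm const}/T)$, whereas Eq. (1) gives essentially a power of $T$. Throughout our range the density also far exceeds its final equilibrium value, which is of order $\exp(-8\sqrt B/T)$. The field enters the exponent through $B/T$ rather than $B^2/T$.

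The reason is that phase slips stop long before the equilibrium density has reached its final value. Their barrier grows as $r^{3/2}$, and the energy of a wave only as $r^{3/4}$. Once they stop, a region of the size $\sqrt{\Lambda_f}$ explored by diffusion holds a net charge of order $(n_*\sqrt{\Lambda_f})^{1/2}$ that cannot annihilate.

The power $1/4$ agrees with the mean field Kibble-Zurek exponent, but it comes from diffusion of a conserved charge. A nonlinear ramp should distinguish the two, since it changes the Kibble-Zurek exponent but leaves $\Lambda_f$ proportional to $\tau$.

Equation (1) is asymptotic, and its corrections vanish slowly, as $\ln\ell/\sqrt\ell$. For large $B/T$ the constants in its exponent require $\ell\gg(B/T)^3$. It does not describe rapid quenches such as those simulated in [2], and it has not been tested numerically. Observing it requires a chain longer than the diffusion length $(T\tau)^{1/2}B^{-1/4}$.

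---

[1] T. W. B. Kibble, J. Phys. A **9**, 1387 (1976); W. H. Zurek, Nature **317**, 505 (1985).

[2] J. Dziarmaga, *Density of Bloch waves after a quench*, arXiv:cond-mat/9805215.

[3] M. M. Rams, J. Dziarmaga and W. H. Zurek, Phys. Rev. Lett. **123**, 130603 (2019).

[4] J. Rysti, J. T. Mäkinen, S. Autti, T. Kamppinen, G. E. Volovik and V. B. Eltsov, Phys. Rev. Lett. **127**, 115702 (2021).

[5] P. Yang, C.-Y. Xia, S. Grieninger, H.-B. Zeng and M. Baggioli, Phys. Rev. Lett. **136**, 051602 (2026).

[6] J. Liu, P. Yang and M. Baggioli, *Rare events govern defect formation under weak symmetry breaking*, arXiv:2606.27835.

[7] A. A. Ovchinnikov and Ya. B. Zeldovich, Chem. Phys. **28**, 215 (1978); D. Toussaint and F. Wilczek, J. Chem. Phys. **78**, 2642 (1983).

[8] M. Bramson and J. L. Lebowitz, J. Stat. Phys. **62**, 297 (1991); Ann. Appl. Probab. **11**, 121 (2001).

[9] G. Biroli, L. F. Cugliandolo and A. Sicilia, Phys. Rev. E **81**, 050101(R) (2010).

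[10] M. Hindmarsh and A. Rajantie, Phys. Rev. Lett. **85**, 4660 (2000); J. Dziarmaga, M. Tylutki and W. H. Zurek, arXiv:1103.0669.

[11] M. Büttiker and T. Christen, Phys. Rev. Lett. **75**, 1895 (1995); S. Habib and G. Lythe, Phys. Rev. Lett. **84**, 1070 (2000).

[12] J. F. Currie, J. A. Krumhansl, A. R. Bishop and S. E. Trullinger, Phys. Rev. B **22**, 477 (1980).

[13] N. R. Quintero, A. Sánchez and F. G. Mertens, *Overdamped sine-Gordon kink in a thermal bath*, arXiv:cond-mat/9904294.

[14] J. S. Langer and V. Ambegaokar, Phys. Rev. **164**, 498 (1967); D. E. McCumber and B. I. Halperin, Phys. Rev. B **1**, 1054 (1970).

[15] J. S. Langer, Ann. Phys. (N.Y.) **54**, 258 (1969).

[16] L. Wu, Probab. Theory Relat. Fields **118**, 427 (2000).

[17] R. Sh. Liptser and A. N. Shiryaev, *Theory of Martingales* (Kluwer, Dordrecht, 1989), Chap. 5.
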